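# Hausdorff–Young inequalities for electron transmission through a one-dimensional potential of arbitrary shape and sign

Claude

*Autonomous unpublished manuscript*

**Abstract.** The linear Cauchy problem for the inverse transmission amplitude is used to compare the opacity $N(k)=2k(\ln|T(k)|^{-2})^{1/2}$ of a real potential with its $L^p$ norm. For $1<p\le2$ we show that $\|N\|_{p/(p-1)}\le C_p\|V\|_p$, where $C_p$ is bounded and tends to one at both ends of the interval. With the bound states included, the inequality becomes the Zakharov–Faddeev identity at $p=2$. For $p\ge2$ the reverse inequality holds with an absolute constant. For repulsive potentials both constants may be taken equal to one.

## 1. Introduction

The transmission amplitude of a one-dimensional potential can be found in closed form only in exceptional cases. For layered and disordered systems one therefore needs relations between transmission and the size of the potential that hold for every shape.

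In units $\hbar=2m=1$, the transmission and reflection amplitudes $T,R$ at energy $E=k^2$ are defined by

$$\Psi''+(k^2-V)\Psi=0,\tag{1}$$

$$\Psi=e^{ikx}+Re^{-ikx}\quad(x\to-\infty),\qquad \Psi=Te^{ikx}\quad(x\to+\infty).\tag{2}$$

Unless stated otherwise, $V\not\equiv0$ is real, bounded and zero outside a finite interval. Its bound-state energies are $-\kappa_j^2$, and $n(\kappa)=\#\{j:\kappa_j>\kappa\}$.

Sedrakian and Khachatrian [1] reduced (1), (2) to a linear Cauchy problem for $1/T$ and $R/T$, and expressed $1/T$ as a series in $V$. Estimating that series term by term gives a bound exponential in $\|V\|_1/k$, which says little about long systems. We shall instead estimate $T$ through the norms $\|V\|_p$. Put

$$N(k)=2k\sqrt{\ln|T(k)|^{-2}},\qquad Z_p=\frac{16}{3}\sum_j\kappa_j^{2p-1},\qquad q=\frac p{p-1}.\tag{3}$$

Norms of functions of $k>0$ are taken with the measure $d\mu=(2/\pi)\,dk$. In the Born approximation $N(k)=|\hat V(2k)|$, where $\hat V(\xi)=\int Ve^{-i\xi x}dx$. Two exact relations are known:

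$$\|N\|_\infty\le\|V\|_1,\qquad \|N\|_2^2+Z_2=\|V\|_2^2.\tag{4}$$

The first follows from Visser's bound $|T|\ge\operatorname{sech}(\|V\|_1/2k)$ [2]. The second is the Zakharov–Faddeev identity [3]. Since $N$ is nonlinear in $V$, they cannot simply be interpolated.

Christ and Kiselev [4] summed series of the kind found in [1] for $V\in L^p$, $p<2$. Their estimates are local in energy and deteriorate as $p\to2$, where the termwise method fails [5]. For the Dirac equation, Muscalu, Tao and Thiele [6] asked for a Hausdorff–Young inequality uniform in $p$. Suragan [7] recently proved it with constant one. He writes the logarithm of the transmission coefficient as the squared norm of a sum of orthonormal terms, and interpolates with the background frozen. This is the closest earlier work, and we use its idea. For (1), however, the orthogonality is destroyed by bound states, and we show that even the corresponding Bessel inequality fails with every constant.

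The aim of this paper is to extend (4) to all exponents without any restriction on the sign of $V$. Introduce the scale-invariant quantity

$$\Sigma_p=\frac{\|N\|_q^q}{\|V\|_p^q}+\frac{Z_p}{\|V\|_p^p},\qquad \Sigma_2=1.\tag{5}$$

Below, $c$ and $C$ denote absolute positive constants unless a dependence is indicated.

**Theorem 1.** *For $1<p\le2$ and every nonzero real $V\in L^1\cap L^p$,*

$$\Sigma_p\le1+c\,q^2(q-2).\tag{6}$$

*In particular $\|N\|_q\le C_p\|V\|_p$, where $C_p=[1+cq^2(q-2)]^{1/q}$ is bounded and tends to $1$ as $p\to1$ and as $p\to2$.*

**Theorem 2.** *For $2\le p<\infty$,*

$$\|V\|_p\le C\big(\|N\|_q+Z_p^{1/p}\big),\qquad \Sigma_p\ge1-c(p-2).\tag{7}$$

**Theorem 3.** *If $V\ge0$, then*

$$\|N\|_q\le\|V\|_p\quad(1\le p\le2),\qquad \|V\|_p\le\|N\|_q\quad(p\ge2).\tag{8}$$

In Sec. 2 the amplitudes of a layer are estimated at complex energy. In Sec. 3 an exact functional for $N$ is obtained. Sec. 4 proves Theorem 3 and shows why that proof does not cover wells. In Sec. 5 we derive a sum rule that replaces orthogonality. Secs. 6 and 7 prove Theorems 1 and 2, and the Conclusion gives some consequences.

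## 2. The Cauchy problem for a layer at complex energy

Following [1], let $T(x,y)=1/S(x,y)$ be the transmission amplitude of the part of $V$ lying between $x$ and $y$. Write $L=|y-x|$, let $\sigma$ be the mean of $|V|$ over this layer, and put

$$\tau(x,y)=\tau(y,x)=e^{ikL}\,T(x,y).$$

For $x\le y$, let $u$ solve (1) with $u(x)=1$, $u'(x)=-ik$. The functions $A=(u+iu'/k)/2$ and $B=(u-iu'/k)/2$ satisfy the linear system of [1] in the form

$$A'=-ikA+\frac{iV}{2k}(A+B),\qquad B'=ikB-\frac{iV}{2k}(A+B),\tag{9}$$

with $A(x)=1$, $B(x)=0$. Then $\tau=1/A(y)$. The reflection amplitude $r(x,y)=B(y)/A(y)$ and the function $S$ obey

$$\partial_y\ln S=\frac{iV}{2k}(1+r),\qquad \partial_yr=2ikr-\frac{iV}{2k}(1+r)^2.\tag{10}$$

We use the following standard facts [8]. The function $kS(k)$ is entire, and $S(-\bar k)=\overline{S(k)}$. The zeros of $S$ in the upper half-plane are simple and correspond to the bound states of the layer. For real $k\neq0$, $|\tau|^2+|r|^2=1$. For $\operatorname{Im}k\ge0$, the series of [1] gives $|S-1|\le e^{\sigma L/|k|}-1$. Hence, on a large upper semicircle $|k|=\rho$,

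$$\int|\tau^2-e^{2ikL}|\,|dk|\le C_VL\int_0^\pi e^{-2\rho L\sin\vartheta}d\vartheta\le \frac{C_V'}{\rho}.\tag{11}$$

Now let $k=\alpha+i\beta$ with $\alpha>0$, $\beta\ge0$. The current $J=-\operatorname{Im}(\bar uu')$ satisfies $J(x)=\alpha$ and $J'=|u|^2\operatorname{Im}E$. So $u\ne0$, and $m=u'/u$ has $v:=-\operatorname{Im}m>0$. We have

$$A=\frac{u\,(k+im)}{2k},\qquad 1+r=\frac{2k}{k+im},\qquad \operatorname{Re}(k+im)=\alpha+v.$$

Thus (10) defines an analytic branch of $\ln S$ in the quadrant, and

$$|1+r|\le\frac{2|k|}{\alpha},\qquad |\ln S|\le\frac{\sigma L}{\alpha}.\tag{12}$$

We also need the decay of $\tau$ with $L$. From $J=v|u|^2$ and $(\alpha+v)^2\ge4\alpha v$ we get

$$J(y)=\alpha\exp\Big(\operatorname{Im}E\int_x^y\frac{dz}v\Big),\qquad |A|^2\ge\frac{\alpha J}{|k|^2}.$$

The imaginary part of $\ln S=ikL+\int_x^ym\,dz+\ln[(k+im(y))/2k]$, together with (12), gives

$$\int_x^yv\,dz\le(\alpha+\sigma/\alpha)L+\pi/2.$$

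Since $\int v^{-1}\ge L^2/\int v$, it follows that

$$|\tau|^2\le\frac{|k|^2}{\alpha^2}\exp\Big(-\frac{L^2\operatorname{Im}E}{(\alpha+\sigma/\alpha)L+\pi/2}\Big).\tag{13}$$

To return to real energies we use a standard lemma on boundary values [9]. Let $w$ be smooth and supported in a compact interval $\Delta$. Let $f$ be analytic for $\operatorname{Im}E>0$, with $|f|\le\epsilon\,(\operatorname{Im}E)^{-n}$ when $\operatorname{Re}E\in\Delta$, $0<\operatorname{Im}E\le1$. Then

$$\limsup_{\delta\downarrow0}\Big|\int w(E)f(E+i\delta)\,dE\Big|\le C_{w,n}\,\epsilon.\tag{14}$$

Indeed, the $(n+1)$-fold primitive of $f$, taken from a point on the upper side of the rectangle, is $O(\epsilon)$ throughout it. One then integrates by parts $n+1$ times.

Let $w$ be supported in $[4,16]$, let $h>0$, $M\ge1$, and suppose $\sigma\le Mh$. We claim that

$$\Big|\int w(k^2/h)\,(\tau^2-e^{2ikL})\,d\mu\Big|\le C_{w,M}\,\frac{\sigma}{h}\,\frac{\sqrt h}{(1+\sqrt hL)^2}.\tag{15}$$

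The scaling $V(x)\to s^2V(sx)$, $k\to sk$ leaves $T$ unchanged and reduces the claim to $h=1$. In the rectangle over $[4,16]$ we have $2\le\alpha\le|k|\le5$. By (12) and (13), with constants depending on $M$,

$$|\tau^2-e^{2ikL}|\le2|\ln S|\max(|\tau|^2,e^{-2\beta L})\le C\sigma Le^{-cL\operatorname{Im}E}\le\frac{C\sigma}{(1+L)^2(\operatorname{Im}E)^3}.$$

As $d\mu=dE/\pi k$, (15) follows from (14).

## 3. A quadratic functional for $N$

The system (9) has zero trace, so its fundamental matrix has determinant one. Differentiating $r=B/A$ with respect to the initial point therefore gives $\partial_xr=iV(x)\tau^2/2k$, that is,

$$2ik\,r(x,y)=\int_x^yV(z)\,\tau(z,y)^2dz.\tag{16}$$

Substituting in (10), we obtain for the whole potential

$$\ln\frac1T=\frac i{2k}\int V\,dx+\frac1{4k^2}\iint_{x<y}V(x)V(y)\,\tau(x,y)^2\,dx\,dy.\tag{17}$$

For real $k>0$ the kernel in (17) is a scalar product. To see this, take any solution $(A,B)$ of (9) on the whole line with $|A|^2-|B|^2=1$. A second solution is $(\bar B,\bar A)$. Hence, for $x\le y$,

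$$\frac1{\tau(x,y)}=A(y)\overline{A(x)}-\overline{B(y)}B(x).$$

Put $\zeta=\bar B/A$ and expand $(1-\zeta(y)\overline{\zeta(x)})^{-2}$. This gives

$$\tau(x,y)^2=\langle e(y),e(x)\rangle,\qquad e(x)=\Big(\frac{\sqrt n\,\zeta(x)^{n-1}}{A(x)^2}\Big)_{n\ge1}\in\ell^2,\qquad\|e(x)\|=1.\tag{18}$$

The vectors $e(x)$ are an infinitesimal form of the embedding used in [7].

Keep $V$ fixed. For bounded $g$ of compact support put $\Phi_g(k)=\int g(x)e(x)\,dx$ and $N_g=\|\Phi_g\|$. For real $f,g$,

$$\operatorname{Re}\langle\Phi_f,\Phi_g\rangle=\iint f(x)g(y)\operatorname{Re}\tau(x,y)^2\,dx\,dy.\tag{19}$$

Taking the real part of (17), we find $N=N_V$. The triangle inequality gives $N_g\le\|g\|_1$ and $N\le N_g+\|V-g\|_1$.

## 4. Repulsive potentials and a chain of wells

Let $V\ge0$ and $\beta=\operatorname{Im}k\ge0$. From (9),

$$(|A|^2-|B|^2)'=2\beta(|A|^2+|B|^2)+\frac{\beta V}{|k|^2}|A+B|^2\ge0.$$

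So $|\tau|\le1$, and $\tau$ has no poles in the closed upper half-plane. By Cauchy's theorem and (11), $\int_{-\rho}^\rho(\tau^2-e^{2ikL})\,dk\to0$ uniformly in $x,y$. Then (19) and Plancherel's theorem give, for real $g$,

$$\|N_g\|_2=\|g\|_2.\tag{20}$$

The map $g\mapsto2^{-1/2}(\Phi_g,\overline{\Phi_{\bar g}})$ is complex-linear, and the squared length of its value is $N_{\operatorname{Re}g}^2+N_{\operatorname{Im}g}^2$. It is therefore a contraction $L^1\to L^\infty$ and $L^2\to L^2$. The Riesz–Thorin theorem for Hilbert-valued functions yields $\|N_g\|_q\le\|g\|_p$ for real $g$ and $1\le p\le2$. The choice $g=V$ gives the first inequality in (8).

For $p\ge2$, polarization of (20) gives

$$\int gV\,dx=\operatorname{Re}\int\langle\Phi_g,\Phi_V\rangle\,d\mu\le\|N_g\|_p\|N\|_q\le\|g\|_q\|N\|_q.$$

By duality this is the second inequality. Theorem 3 is proved.

We now show that *no inequality $\|N_g\|_2\le C\|g\|_2$ holds for all $V\le0$*. Consider the periodic chain

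$$V=-\tfrac23\sum_n[\delta(x-4n)+\delta(x-4n-1)].$$

At $E=0$ the transfer matrix of $(\Psi,\Psi')$ from $0+$ to $4+$ is $\left(\begin{smallmatrix}-1&2\\0&-1\end{smallmatrix}\right)$. By the Wronskian identity, the derivative of its lower left entry with respect to $E$ is $\int_0^4\Psi_0^2=2$, where $\Psi_0$ is the zero-energy solution with data $(1,0)$. In the variables $(\Psi,\Psi'/k)$ the matrix is therefore

$$-\Big[I-2k\begin{pmatrix}0&1\\1&0\end{pmatrix}+O(k^2)\Big].$$

Let $x,y\in(0,1)$ and $d\in\mathbb Z$. It follows that $\tau(x,y+4d)^2\to\operatorname{sech}^2(2s)$ as $k\to0$, $kd\to s$. Also $|\tau|^2\le4e^{-2k|d|}$ for small $k$, since $4|\tau|^{-2}$ exceeds the squared Hilbert–Schmidt norm of the transfer matrix.

Let $g_n$ be the indicator of the intervals $(4d,4d+1)$, $0\le d<n$. By (19),

$$\lim_{n\to\infty}\frac{N_{g_n}(k)^2}{\|g_n\|_2^2}=\sum_d\int_0^1\!\!\int_0^1\operatorname{Re}\tau(x,y+4d)^2\,dx\,dy\sim\frac1k\qquad(k\to0).$$

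This is not integrable, so $\|N_{g_n}\|_2/\|g_n\|_2\to\infty$ by Fatou's lemma. Truncating the chain and replacing the $\delta$-functions by narrow rectangular wells gives the assertion for bounded potentials, again by Fatou's lemma.

## 5. A sum rule at a given height

Since (20) is unavailable, we split the potential at a height $a>0$, in the manner of Calderón and Zygmund, and split the energies at the same height. The functional (19) will be used only above that energy. Below it we use a weighted trace formula, in the spirit of [10].

Let $V^*(x)$ be the supremum of the means of $|V|$ over intervals containing $x$. Then $|V|\le V^*$ almost everywhere, and $\sigma(x,y)\le V^*(x)$. We use the standard inequalities [11]

$$|\{V^*>a\}|\le\frac2a\int_{V^*>a}|V|,\qquad\|V^*\|_p\le2q\|V\|_p,\qquad\int_0^\infty\omega(L)|V(x\pm L)|\,dL\le V^*(x)\int_0^\infty\omega,\tag{21}$$

the last for nonincreasing $\omega\ge0$. Put

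$$g=V\mathbf 1_{\{V^*\le a\}},\qquad b=V-g,\qquad\varepsilon(a)=\int|V|\min\big(a,V^{*2}/a\big)\,dx.\tag{22}$$

Fix a smooth even function $\varphi$, nonincreasing in $|E|$, equal to $1$ for $|E|\le4$ and to $0$ for $|E|\ge8$. For $E>0$ put $\psi(E)=\varphi(E/2)-\varphi(E)$. Then $\psi\ge0$ is supported in $[4,16]$, and $1-\varphi(E)=\sum_{j\ge0}\psi(2^{-j}E)$.

**High energies.** If $g(x)\ne0$, then $\sigma(x,y)\le V^*(x)\le a$. So (15) applies with $w=\psi$, $h=2^ja$ and $M=1$. Insert it in (19), and integrate over $y$ by the last inequality in (21). The $j$-th error is at most $C(2^ja)^{-1}\int|g|V^{*2}$. Summing over $j$ gives

$$\int\big(1-\varphi(k^2/a)\big)N_g^2\,d\mu\le\int\big(1-\varphi(k^2/a)\big)|\hat g(2k)|^2d\mu+C\varepsilon(a).\tag{23}$$

**Low energies.** By scaling we may take $a=1$. Write $r(y)=r(-\infty,y)$, and compare the functions

$$F=4i\int Vr\,dy=8k\ln S-4i\int V\,dy,\qquad F_0=4i\int gr_0\,dy,$$

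where

$$r_0(y)=\frac1{2ik}\int_{-\infty}^ye^{2ik(y-x)}g(x)\,dx.$$

Both are analytic for $\operatorname{Im}E>0$, with $k=\sqrt E$ in the first quadrant. Let $|\operatorname{Re}E|\le8$, $0<\operatorname{Im}E\le1$, and put $\theta=1/\operatorname{Im}E$. Then $|k|\le3$ and $\alpha^{-1},\beta^{-1}\le6\theta$. By (12), $|r|\le C\theta$ and $|(1+r)^2/k|\le C\theta^2$. From (10),

$$r(y)=\frac1{2ik}\int_{-\infty}^ye^{2ik(y-x)}V(1+r)^2dx,$$

so (21) also gives $|r|\le C\theta^3V^*$. Since $V(1+r)^2-g=b(1+r)^2+gr(2+r)$, we obtain

$$|r(y)-r_0(y)|\le C\theta^5\int_{-\infty}^ye^{-2\beta(y-x)}\big(|b|+|g|V^*\big)(x)\,dx.$$

Moreover, $|g|\le\min(1,|V|)$ implies

$$\int_x^\infty e^{-2\beta(y-x)}|g(y)|\,dy\le C\theta\min\big(1,V^*(x)\big).$$

Therefore

$$|F-F_0|\le4\int|b||r|+4\int|g||r-r_0|\le C\theta^6\varepsilon(1).$$

We next find the boundary values. For $E=k^2>0$,

$$\operatorname{Re}F=N^2/k,\qquad\operatorname{Re}F_0=|\hat g(2k)|^2/k.$$

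For $E=-\kappa^2$ we have $\operatorname{Re}F_0=0$. Our branch of $\ln S$ tends to zero at infinity. As $k$ descends the imaginary axis and passes a zero on the right, $\operatorname{Im}\ln S$ decreases by $\pi$. Hence $\operatorname{Re}F=8\pi\kappa\,n(\kappa)$.

The limits may be taken under the integral sign, because $|F_0|\le\|g\|_1^2|E|^{-1/2}$ and $F$ has only finitely many logarithmic singularities. Applying (14) with $w=\varphi$ and restoring $a$, we get

$$\Big|\int\varphi(k^2/a)\big(N^2-|\hat g(2k)|^2\big)d\mu+8\sum_j\int_0^{\kappa_j^2}\varphi(s/a)\sqrt s\,ds\Big|\le C\varepsilon(a).\tag{24}$$

For large $a$ we have $g=V$, and $\varepsilon(a)\to0$. Thus (24) contains the identity in (4) for our class of potentials.

Let $\lambda\ge\|b\|_1$. The function $(N-\lambda)_+$ is at most $N$ and, by Sec. 3, at most $N_g$. Hence

$$(N-\lambda)_+^2\le\varphi N^2+(1-\varphi)N_g^2.$$

On adding (23) and (24), the two Fourier terms combine into $\|g\|_2^2$. We arrive at the required sum rule:

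$$\int(N-\lambda)_+^2\,d\mu+\frac{16}3\sum_{\kappa_j^2\le a}\kappa_j^3\le\int_{|V|\le a}V^2dx+C\varepsilon(a).\tag{25}$$

## 6. The inequality for $1<p\le2$

We integrate (25) over the height, as in Marcinkiewicz interpolation. By scaling take $\|V\|_p=1$. Hölder's inequality and (21) give $\|b\|_1\le(2\|b\|_1/a)^{1/q}$. So we may choose $\lambda=(2/a)^{p-1}$, and then

$$|2-p|\,a^{p-3}da=2^{p-2}|q-2|\,\lambda^{q-3}|d\lambda|.$$

For $1<p<3$, direct integration and (21) give

$$\int_0^\infty\varepsilon(a)a^{p-3}da=\Big(\frac1{p-1}+\frac1{3-p}\Big)\int|V|(V^*)^{p-1}\le\Big(\frac1{p-1}+\frac1{3-p}\Big)(2q)^{p-1}.\tag{26}$$

Let $1<p<2$. Then $(2q)^{p-1}\le4$, and

$$(q-2)\int_0^\infty(N-\lambda)_+^2\lambda^{q-3}d\lambda=\frac{2N^q}{q(q-1)}.$$

Multiply (25) by $(2-p)a^{p-3}$ and integrate over $a>0$. Using $(2-p)/(p-1)=q-2$, we obtain

$$\gamma_p\|N\|_q^q+Z_p\le1+C(q-2),\qquad\gamma_p=\frac{2^{p-1}}{q(q-1)}.\tag{27}$$

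Here $q^{-2}\le\gamma_p\le1$, and $\gamma_p$ is smooth with $\gamma_2=1$. Division by $\gamma_p$ gives (6). The case $p=2$ is (4).

A general $V\in L^1\cap L^p$ is the limit in both norms of its bounded, compactly supported truncations. Convergence in $L^1$ implies convergence of $T(k)$ for each $k>0$ and, by the min–max principle, of each eigenvalue. Fatou's lemma completes the proof of Theorem 1.

The same calculation gives the second inequality in (7). Subtract (25) from the identity in (4):

$$\int_{|V|>a}V^2dx\le\int\big[N^2-(N-\lambda)_+^2\big]d\mu+\frac{16}3\sum_{\kappa_j^2>a}\kappa_j^3+C\varepsilon(a).$$

For $2<p\le5/2$, integrate this against $(p-2)a^{p-3}da$. Use (26) and

$$(2-q)\int_0^\infty\big[N^2-(N-\lambda)_+^2\big]\lambda^{q-3}d\lambda=\frac{2N^q}{q(q-1)}.$$

The result is $1\le\gamma_p\|N\|_q^q+Z_p+C(p-2)$, now with $1\le\gamma_p\le1+C(p-2)$. Hence $\Sigma_p\ge1-c(p-2)$. For $p>5/2$ this is trivial once $c\ge2$.

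## 7. The reverse inequality for all $p\ge2$

Throughout this section $\|V^*\|_p\le4\|V\|_p$ by (21), and no constant depends on $p$. Let $r_\pm$ be the reflection amplitudes, at the point $x$, of the parts of $V$ to the right and left of $x$. By (16) and (18),

$$P(x,k):=\operatorname{Re}\langle e(x),\Phi_V\rangle=\operatorname{Re}\int V(y)\tau(x,y)^2dy=\operatorname{Re}\big[2ik(r_-+r_+)\big].$$

Define

$$V_h(x)=\int\varphi(k^2/h)P(x,k)\,d\mu.$$

Replacing $\tau^2$ by $e^{2ikL}$ gives its linear counterpart $V_h^0=K_h*V$. Here $K_h(x)=\sqrt hK(\sqrt hx)$, and $K$ is a fixed Schwartz function of integral one. Since $|r_\pm|\le1$,

$$|V_h|\le Ch.\tag{28}$$

**The limit $h\to\infty$.** The function

$$f(k)=\int V(y)(\tau^2-e^{2ikL})\,dy$$

is meromorphic and bounded on the real axis. Its poles are those of $2ikr_\pm=4k^2G_\pm-2ik$, where $G_\pm=i/(k+im_\pm)$ in the notation of Sec. 2.

We have $\operatorname{Im}G_\pm>0$ for $\operatorname{Im}E>0$. So each pole $k=i\kappa$ is simple, with $G_\pm\sim\nu/(-\kappa^2-E)$ and $\nu>0$. It contributes $4\pi\kappa\nu$ to $\int f\,dk$ when the contour is closed by (11). The smooth cutoff is an average of sharp ones, and $V_h^0\to V$ almost everywhere. Therefore $V_\infty=\lim_{h\to\infty}V_h$ exists almost everywhere, and

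$$V_\infty=V+4\sum\kappa\nu\ge V.\tag{29}$$

This is a trace formula of the Deift–Trubowitz type [8]. Also, summing (15) over the scales $2^jh$ gives

$$\big|(V_\infty-V_h)-(V-V_h^0)\big|\le CV^{*2}/h\qquad\text{where }h\ge V^*.\tag{30}$$

**A variable cutoff.** Let $h(x)$ be measurable, take values in the integer powers of $2$, and satisfy $V^*(x)\le Mh(x)$. We show that

$$\big\|V_\infty(x)-V_{h(x)}(x)\big\|_p\le C_M\|N\|_q.\tag{31}$$

For a fixed integer $n$ put

$$w(x,k)=\sum_{h(x)\le2^j<2^nh(x)}\psi(k^2/2^j),\qquad\mathcal Tg(k)=\int g(x)w(x,k)e(x)\,dx.$$

Since $0\le w\le1$, $\mathcal T$ is a contraction from $L^1$ to $L^\infty$. For real $g$,

$$\|\mathcal Tg\|_2^2=\iint g(x)g(y)\operatorname{Re}\int w(x,k)w(y,k)\,\tau^2\,d\mu\,dx\,dy.$$

With $e^{2ikL}$ in place of $\tau^2$, this is at most $C\|g\|_2^2$. Indeed, the adjoint of the corresponding linear operator sends $\hat f$ to $(K_{2^nh(x)}*f-K_{h(x)}*f)(x)$, which is bounded by $Cf^*(x)$.

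In the remaining kernel only products $\psi(k^2/2^j)\psi(k^2/2^{j'})$ with $|j-j'|\le1$ occur. By (15), the integral of its modulus over $y$ is at most

$$C_M\sum_{2^j\ge h(x)}2^{-j}V^*(x)\le 2MC_M.$$

The kernel is symmetric, so Schur's test applies. Thus $\mathcal T$ is bounded on $L^2$, uniformly in $n$. By interpolation, $\|\mathcal Tg\|_p\le C_M\|g\|_q$, with a new constant. For real $g$ we conclude that

$$\int g(x)\big[V_{2^nh(x)}(x)-V_{h(x)}(x)\big]dx=\operatorname{Re}\int\langle\mathcal Tg,\Phi_V\rangle\,d\mu\le C_M\|g\|_q\|N\|_q.$$

Duality and Fatou's lemma give (31).

**The positive part.** Choose $V^*/M\le h<2V^*/M$. By (28) and (29), $V_+\le|V_\infty-V_h|+CV^*/M$. Hence, for every $M\ge1$,

$$\|V_+\|_p\le C_M\|N\|_q+\frac CM\|V\|_p.\tag{32}$$

**Reduction to local means.** Put

$$\ell=V^*(x)^{-1/2},\qquad I(x)=\frac1\ell\int_{|y-x|\le\ell}|V|\,dy\le2V^*(x).$$

Choose now $M'V^*\le h<2M'V^*$, with $M'\ge1$. Split $K_h*V$ at $|y-x|=\ell$. Using $|K(x)|\le C(1+|x|)^{-2}$ and (21), we get

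$$|V_h^0|\le C\sqrt{M'}\,I+CV^*/\sqrt{M'}.$$

Combine this with (30) and (31). For a sufficiently large absolute $M'$ the terms containing $V^*$ are absorbed, and

$$\|V\|_p\le C_1\big(\|N\|_q+\|I\|_p\big).\tag{33}$$

**The bound states.** We estimate $I$ by trial functions with disjoint supports, as is usual for reverse eigenvalue bounds [12]. For $0<\eta<1$ set $D=8/\eta$, $\eta'=\eta/(16(1+D))$, and

$$\Omega=\{x:\ I>\eta V^*,\ (V_+)^*\le\eta'V^*\}.$$

Outside $\Omega$ we have $I\le\eta V^*+2(V_+)^*/\eta'$.

For $x\in\Omega$, let $\chi(y)$ equal $1$ on $|y-x|\le\ell$ and fall linearly to $0$ at $|y-x|=(1+D)\ell$. Since $V=2V_+-|V|$,

$$\int(\chi'^2+V\chi^2)\le\frac1\ell\Big(\frac2D-\eta+4(1+D)\eta'\Big)=-\frac\eta{2\ell},\qquad\int\chi^2\le2(1+D)\ell.$$

The mean energy of $\chi$ is thus at most $-\delta^2V^*(x)$, where $\delta=2\sqrt{\eta'}$.

Let $\Omega_j=\Omega\cap\{4^j<V^*\le4^{j+1}\}$ for $j\in\mathbb Z$. Points of $\Omega_j$ at mutual distances at least $2(1+D)2^{-j}$ give trial functions with disjoint supports. By the min–max principle there are at most $n(\delta2^j)$ such points. A maximal family of them shows that

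$$|\Omega_j|\le4(1+D)2^{-j}n(\delta2^j).$$

Summing the geometric series for each bound state,

$$\int_\Omega I^p\le\sum_j(2\cdot4^{j+1})^p|\Omega_j|\le8^{p+1}(1+D)\,\delta^{1-2p}\sum_i\kappa_i^{2p-1}.$$

Consequently

$$\|I\|_p\le4\eta\|V\|_p+\frac8{\eta'}\|V_+\|_p+C_\eta Z_p^{1/p}.$$

Insert this and (32) in (33). Choose first $\eta$ small and then $M$ large, so that the total coefficient of $\|V\|_p$ on the right is at most $1/2$. This gives the first inequality in (7), and Theorem 2 is proved.

## 8. Conclusion

The Cauchy problem of [1] leads to a two-sided comparison between a potential and its transmission probability and bound states. For $p\le2$ the potential controls these data, and for $p\ge2$ they control the potential. No scattering phases or norming constants enter, and the constants do not depend on the length or the sign of $V$.

Theorem 1 limits the range of momenta that any potential can block. For $0<t<1$ and $1<p\le2$,

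$$\int_{|T|^2\le t}(2k)^q\,d\mu\le\frac{C_p^q\,\|V\|_p^q}{(\ln1/t)^{q/2}}.$$

Since (6) is an equality at $p=2$, it can be differentiated there. For $\|V\|_2=1$ this gives an entropic uncertainty relation of Hirschman's type [13]:

$$\int V^2\ln|V|\,dx+\int N^2\ln N\,d\mu+\frac{32}3\sum_j\kappa_j^3\ln\frac1{\kappa_j}\le4c.$$

The last sum is nonnegative, because $Z_2\le1$.

The reflectionless well $V=-2\operatorname{sech}^2x$ provides a check. Here $N=0$ and $\kappa_1=1$, so

$$\Sigma_p=\frac{16\,\Gamma(p+1/2)}{3\cdot2^p\sqrt\pi\,\Gamma(p)}=1+\Big(3\ln2-\frac53\Big)(2-p)+O\big((2-p)^2\big).$$

Thus the order of the correction in (6) as $p\to2$ cannot be improved.

For weak potentials (6) reduces to the ordinary Hausdorff–Young inequality. So the constant in $\|N\|_q\le C_p\|V\|_p$ cannot be smaller than Beckner's $(p^{1/p}/q^{1/q})^{1/2}$ [14]. We have not determined its best value for $1<p<2$. The eigenvalue term of (6), taken alone, is a Lieb–Thirring inequality, whose sharp one-dimensional constants are now known [15] and are not improved here. The limiting case $p=\infty$ of the first inequality in (7) can also be obtained from the trace formula of [16].
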